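# The law of the iterated logarithm for branching Markov processes: second moments and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the law of the iterated logarithm (LIL) for linear functionals $\langle f,X_t\rangle$ of supercritical branching Markov processes, with local or non-local branching, assuming only second moments of the offspring law. Along lattice times, $f$ needs no regularity. In continuous time we give a logarithmic condition on the modulus of continuity of $f$ along the motion, and prove that it is optimal. In particular, the LIL holds for particle counts of the branching Ornstein–Uhlenbeck process, but fails for some continuous functions of branching Brownian motion on the circle.

## 1. Previous results and what is new

The LIL is known for Galton–Watson processes (Heyde–Leslie [7]), for finitely many types (Asmussen [1]) and for Nerman's martingale (Iksanov–Kolesko–Meiners [11]). For spatial branching processes, the best results I know of are the following.

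* **Hou, Ren and Song [9]** treat local branching with a non-symmetric motion. Under their hypotheses (H1)–(H3), which include second moments, they prove the LIL for finite sums of generalized eigenfunctions. Their Theorem 2.5 extends it to a class $\mathcal T$ of functions. These must lie in the domain of the generator and in the closed span of the generalized eigenfunctions, and must obey a growth bound. The extension also needs their hypothesis (H4): fourth moments and a bounded left eigenfunction.
* **Hou and Yang [10]** allow non-local branching, and also superprocesses. They assume fourth moments and treat finite sums of eigenfunctions.

By comparison, the central limit theorem of Ren, Song and Zhang [13] holds for every $f\in L^2\cap L^4$ under second moments. Dean and Horton [4] prove functional central limit theorems in the non-local case, under fourth or higher moments and power-law regularity of $f$.

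This paper proves four things.

1. Hypothesis (H4), the spanning condition and the growth bound can all be removed from [9, Theorem 2.5]. Along lattice times the LIL holds for every $f\in L^2\cap L^4$.
2. In continuous time the LIL holds far outside the domain of the generator. A modulus of continuity $(\log 1/h)^{-1/2-\epsilon}$ is enough.
3. We determine exactly which moduli are enough.
4. The LIL holds under second moments for non-local branching too. This strengthens the LIL of [10] for linear functionals of particle systems.

Superprocesses are not considered here.

## 2. Setting and results

### 2.1 The model

Particles move independently in a Lusin space $E$ as a Borel right process $(\xi,\mathbf P_y)$, possibly killed. Functions vanish at the cemetery. At a bounded rate $\beta(y)$, a particle at $y$ is replaced by a random number $N$ of particles at random positions $y_1,\dots,y_N$. Writing $\mathcal E_y$ for the corresponding expectation, we assume
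$$\sup_y\mathcal E_yN^2<\infty .$$

Let $X_t$ be the point measure of the particles, in its usual right-continuous strong Markov version. Let $\mathcal F_t$ be the augmented filtration of the tree, and $\mathbb P_y$ the law starting from $\delta_y$. Put
$$T_tg(y)=\mathbb E_y\langle g,X_t\rangle,\qquad Kg(y)=\mathcal E_y\Big[N\sum_i g(y_i)\Big],\qquad \Gamma(g)(y)=\beta(y)\,\mathcal E_y\sum_{i\ne j}g(y_i)\overline{g(y_j)} .$$

Let $\|\cdot\|$ be either the supremum norm or the norm of $L^p(\mu)$, with $1\le p<\infty$ and $\mu$ $\sigma$-finite. Put $[g]=\|g^2\|^{1/2}$. Let $\mathbb B$ be the space of real Borel functions with $\|g\|+[g]<\infty$; we do not identify functions that agree almost everywhere. We assume:

**(A1)** $K$ and the operators $T_t$, $t\le1$, are uniformly bounded for $\|\cdot\|$.

**(A2)** There are $\lambda,\epsilon>0$, an integer $r\ge3$, functions $0<\varphi\le b$ in $\mathbb B$ and a measure $\nu$ such that $T_t\varphi=e^{\lambda t}\varphi$, $\nu T_t=e^{\lambda t}\nu$, $\nu(\varphi)=1$, $\nu(|g|)\le C\|g\|$, and
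$$|e^{-\lambda t}T_tg(y)-\nu(g)\varphi(y)|\le e^{-\epsilon t}\|g\|\,b(y)\qquad(t\ge r,\ y\in E,\ \|g\|<\infty).$$

Write $U_t=e^{-\lambda t/2}T_t$ and $W=\lim_t e^{-\lambda t}\langle\varphi,X_t\rangle$.

Call $f\in\mathbb B$ **decomposable** if $f=f_{la}+f_{cr}+f_{sm}$, where:

* $f_{la}$ and $f_{cr}$ lie in finite-dimensional subspaces $V_{la},V_{cr}\subset\mathbb B$ on which $T_t$ acts as a matrix exponential. The eigenvalues of the generator have real part $>\lambda/2$ on $V_{la}$ and $=\lambda/2$ on $V_{cr}$. On these spaces $T_t$ and $U_t$ are defined for all real $t$.
* For some $a>0$ and $C$, we have $\|U_tg\|\le Ce^{-2at}\|g\|$ for all $t\geq 0$ and all $g\in\operatorname{span}\{T_sf_{sm}:s\ge0\}$.

For $g\in V_{la}$, the martingale $\langle T_{-u}g,X_u\rangle$ is uniformly integrable (see §5). Let $H(g)$ be its limit, chosen linear in $g$. The object of study is
$$Z_t(f)=e^{-\lambda t/2}\big(\langle f,X_t\rangle-H(T_tf_{la})\big).$$

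If $f_{cr}=0$, put $\ell_f(t)=\sqrt{2\log t}$ and
$$\sigma^2(f)=\nu(f_{sm}^2)+\int_0^\infty\nu(\Gamma(U_sf_{sm}))\,ds+\int_0^\infty\nu(\Gamma(U_{-s}f_{la}))\,ds-\nu(f_{la}^2).$$

If $f_{cr}\neq0$, the Jordan form gives an integer $\tau\ge0$ such that
$$U_tf_{cr}=t^\tau\sum_\theta e^{i\theta t}g_\theta+(\text{terms of lower degree in }t).$$
Here $\theta$ runs over finitely many distinct reals, $g_\theta\ne0$, and $U_tg_\theta=e^{i\theta t}g_\theta$. In this case put
$$\ell_f(t)=\sqrt{2t^{2\tau+1}\log\log t},\qquad \sigma^2(f)=\frac1{2\tau+1}\sum_\theta\nu(\Gamma(g_\theta)).$$
In the setting of [9], these are the centring, normalizations and variances used there, with $\lambda=-\lambda_1$.

### 2.2 Main theorems

Let $\Delta_h=\sup_{s\le h}|f(\xi_s)-f(\xi_0)|$ and $h_k=2^{-2^k}$. Define
$$\omega_f(h)=\|\mathbf E_\cdot\Delta_h\|+\|\mathbf E_\cdot\Delta_h^2\|^{1/2},\qquad J_f(n)=\sum_{k=0}^n2^{k/2}\omega_f(h_k).$$

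Let $\mathcal D$ be the set of $f\in\mathbb B$ for which some $\dot f\in\mathbb B$ satisfies $T_tf-f=\int_0^tT_s\dot f\,ds$ everywhere on $E$, for all $t$. It contains $V_{la}$ and $V_{cr}$.

Call $f$ **$\ell$-regular** if $f=f'+f''$, where $f'\in\mathbb B$, $J_{f'}(n)=o(\ell(n))$ and $f''\in\mathcal D$.

**Theorem 1.** *Assume (A1) and (A2). Let $f$ be decomposable and $x\in E$. Consider the statement that, $\mathbb P_x$-almost surely,*
$$\limsup_{t\to\infty}\frac{Z_t(f)}{\ell_f(t)}=\sigma(f)\sqrt W,\qquad \liminf_{t\to\infty}\frac{Z_t(f)}{\ell_f(t)}=-\sigma(f)\sqrt W.\tag{LIL}$$

*(a) For every $\delta>0$, (LIL) holds along $t\in\delta\mathbb N$.*

*(b) If $f$ is $\ell_f$-regular, then (LIL) holds in continuous time. In particular this is so if $f\in\mathcal D$, or if $J_f(n)=o(\ell_f(n))$.*

**Theorem 2 (optimality).** *Let $X$ be binary rate-one branching Brownian motion on $\mathbb R/2\pi\mathbb Z$, with the $L^2$ norm of the uniform law. Let $\ell(t)$ be $\sqrt{2\log t}$ or $\sqrt{2t\log\log t}$. Let $w:(0,\frac12]\to(0,\infty)$ be nondecreasing, with $w(0+)=0$ and $w(h)\ge ch^{1/4}$ for some $c>0$. Suppose that*
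$$L:=\limsup_{n\to\infty}\frac1{\ell(n)}\sum_{k=0}^n2^{k/2}w(h_k)>0.$$
*Then there is a continuous $f$, with $\ell_f=\ell$ and $\omega_f\le Cw$, such that almost surely*
$$\limsup_{t\to\infty}Z_t(f)/\ell(t)>\sigma(f)\sqrt W.$$
*If $L=\infty$, this upper limit is infinite.*

Thus, for these two normalizations, the bound $\omega_f\le Cw$ guarantees (LIL) **if and only if** $L=0$. For example, when $f_{cr}=0$, a modulus equal near $0$ to
$$\Big(\log\frac1h\Big)^{-1/2}\Big(\log\log\frac1h\Big)^{-1}\Big(\log\log\log\frac1h\Big)^{-\gamma}$$
guarantees (LIL) exactly when $\gamma>1/2$. This is optimality among bounds on the modulus. Necessity for each individual $f$ is not claimed.

### 2.3 The earlier settings are included

**The setting of [9].** Assume only (H1)–(H3) of [9], and use the $L^2(\mu)$ norm, so that $\mathbb B=L^2\cap L^4$. The semigroup is strongly continuous on $L^2$, and $K$ is multiplication by a bounded function. Hence (A1) holds. Condition (A2) is [9, Lemmas 3.1(1) and 3.2(2)], taken from [13], with $\varphi=\phi_1$, $\nu=\widehat\phi_1\mu$ and $b=Cb_{t_0}^{1/2}$.

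Every $f\in\mathbb B$ is decomposable, by the spectral decomposition in [9, §1]. Indeed, $T_1$ is compact, so its spectral radius is less than $e^{\lambda/2}$ on the spectral complement of the eigenvalues with real part $\ge\lambda/2$. Finally, $\mathcal T\subset\mathcal D$ directly from the definitions.

**The particle systems of [10].** Use the supremum norm, for which (A1) is automatic. It is assumed in [10] that $e^{-\lambda t}T_t-\varphi\otimes\nu$ tends to zero in operator norm. These operators form a semigroup, so the convergence is exponential. Hence (A2) holds with $b$ constant. Real parts of finite sums of bounded eigenfunctions are decomposable and lie in $\mathcal D$.

**Particle counts.** In the setting of [9], take an Ornstein–Uhlenbeck motion with Gaussian invariant law $\mu$. Let $f=1_D$, where
$$\mu\{y:\operatorname{dist}(y,\partial D)\le\eta\}\le C\eta^\alpha$$
for some $\alpha>0$. Then $\mathbf P_\mu(\Delta_h\ne0)\le C\eta^\alpha+Ch/\eta^2$. Taking $\eta=h^{1/4}$ shows that $\omega_f(h)$ is at most a constant times a positive power of $h$. So Theorem 1(b) applies to $X_t(D)$, although $1_D$ is not in the domain of the generator when $0<\mu(D)<1$.

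## 3. Moment bounds and a strong law

Fix $x$ and write $\mathbb P=\mathbb P_x$. Limits of random quantities are almost sure. The letter $\ell$ denotes any of the normalizations in §2.1.

A *functional* is a random variable $Y$ determined by the tree of one particle over a bounded time interval. For a particle $u$ alive at time $n$, let $Y_u$ be $Y$ evaluated on its subtree. Given $\mathcal F_n$, the $Y_u$ are independent. Put
$$[Y]=\|\mathbb E_\cdot Y^2\|^{1/2},\qquad \mathcal V(Y)=\nu(\operatorname{Var}_\cdot Y)\le C[Y]^2,$$
$$S_n(Y)=\sum_uY_u,\qquad G_n(Y)=e^{-\lambda n/2}\big(S_n(Y)-\langle\mathbb E_\cdot Y,X_n\rangle\big).$$
By Minkowski's inequality, $[\cdot]$ is a seminorm.

Suprema over time are universally measurable, and (A1), (A2) extend to universally measurable functions. By (A2),
$$|T_tg|\le Ce^{\lambda t}\|g\|\,b\qquad(t\ge r).\tag{1}$$
In particular, at a fixed time $t\ge r$ there is almost surely no particle in a given set $A$ with $\|1_A\|=0$. We ignore such sets.

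We use the many-to-two formula [8, Proposition 9.1]:
$$\mathbb E_y\langle g,X_t\rangle^2=T_t(g^2)(y)+\int_0^tT_{t-s}\Gamma(T_sg)(y)\,ds.\tag{2}$$
It extends from bounded $g$ by monotone convergence and polarization. Note that $|\Gamma(g)|\le\beta K(|g|^2)$. Integrating (2) against $\nu$ gives, for $g\in\mathbb B$,
$$Q_t(g):=e^{-\lambda t}\mathcal V(\langle g,X_t\rangle)=\nu(g^2)-\nu((U_tg)^2)+\int_0^t\nu(\Gamma(U_sg))\,ds.\tag{3}$$

**Lemma 3.** *There is a function $B_0$ with $\|B_0\|<\infty$ such that, for each $R$,*
$$[\langle g,X_t\rangle]\le C_R[g]\quad(t\le R),\qquad \mathbb E_y\langle g,X_t\rangle^2\le C_R[g]^2B_0(y)\quad(2r\le t\le R).$$

*Proof.* We have $(T_sg)^2\le T_s1\cdot T_s(g^2)$ and $T_s1\le e^{Cs}$. So (2) is at most
$$T_t(g^2)+C_R\int_0^tT_{t-s}KT_s(g^2)\,ds.$$
The first bound follows from (A1). If $t\ge2r$, then for each $s$ either $t-s\ge r$ or $s\ge r$. Applying (1) to the corresponding factor gives the second bound, with $B_0=b+\int_0^rT_uKb\,du$. ∎

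**Lemma 4.** *Let $f\in\mathbb B$ and $\omega_f(1/2)<\infty$. Put $\tilde\omega(h)=\omega_f(h)+\sqrt h$. For $h\le1/2$ and $2r\le t\le R$,*
$$\sup_{s\le h}\|T_sf-f\|\le C\tilde\omega(h),\qquad \mathbb E_y\sup_{s\le h}|\langle f,X_{t+s}\rangle-\langle f,X_t\rangle|^2\le C_R\,\tilde\omega(h)^2B_0(y).$$

*Proof.* For each particle of generation $j$ born by time $h$, take the supremum of $|f|$ along its life up to time $h$. Let $F_j(h)$ be the sum of these suprema. Then
$$O_h:=\sup_{s\le h}|\langle f,X_s\rangle-\langle f,X_0\rangle|\le\Delta_h+|f(\xi_0)|1_{\{\text{the root branches by time }h\}}+\sum_{j\ge1}F_j(h).$$

For $q\in\{1,2\}$ put $v_j(h)=\mathbb E_\cdot F_j(h)^q$. By hypothesis, $\|v_0(h)\|\le C$. Condition on the first branching and use $(\sum_{i\le N}z_i)^q\le N\sum_i z_i^q$ for $z_i\ge0$. This gives
$$v_{j+1}(h)\le(\sup\beta)\int_0^hT_sKv_j(h-s)\,ds.$$
Hence $\|v_j(h)\|\le C(Ch)^j/j!$. Summing over $j$ yields
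$$\|\mathbb E_\cdot O_h\|+[O_h]\le C\tilde\omega(h).$$

The first claim follows because $|T_sf-f|\le\mathbb E_\cdot O_h$. The supremum in the second claim is at most the sum of $(O_h)_u$ over the particles $u$ alive at time $t$. By the conditional Minkowski inequality, its second moment is at most $\mathbb E_y\langle g,X_t\rangle^2$, where $g=(\mathbb E_\cdot O_h^2)^{1/2}$. Since $[g]=[O_h]$, Lemma 3 finishes the proof. ∎

All our truncation arguments use the following observation.

**Lemma 5.** *If $Y_n\ge0$ are functionals with $\sum_nY_n\le Y$ and $\|\mathbb E_\cdot Y\|<\infty$, then $\sum_{n\ge r}e^{-\lambda n}\mathbb ES_n(Y_n)<\infty$.*

*Proof.* By (A2), the $n$th term is at most $\varphi(x)\nu(\mathbb E_\cdot Y_n)+e^{-\epsilon n}b(x)\|\mathbb E_\cdot Y\|$. Both parts are summable. ∎

**Lemma 6.** *If $\|g\|<\infty$, then $z_n(g):=e^{-\lambda n}\langle g,X_n\rangle\to\nu(g)W$.*

*Proof.* We follow the method of Asmussen and Hering [2]. We may take $g\ge0$. Fix an integer $m\ge r$ and let $Y=\langle g,X_m\rangle$. Apply Lemma 5 to
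$$Y_n=e^{\lambda n}1_{\{Y>e^{\lambda n}\}}+e^{-\lambda n}Y^21_{\{Y\le e^{\lambda n}\}},\qquad \sum_nY_n\le CY.$$
The first term shows that eventually no $Y_u$ at time $n$ exceeds $e^{\lambda n}$. The second shows that $e^{-\lambda n/2}G_n(Y1_{\{Y\le e^{\lambda n}\}})$ has summable second moments. Hence $\langle g,X_{n+m}\rangle\le\langle T_mg,X_n\rangle+o(e^{\lambda n})$, and (A2) gives
$$z_{n+m}(g)\le\nu(g)z_n(\varphi)+e^{-\epsilon m}\|g\|z_n(b)+o(1).$$

Taking $g=b$ and $m$ with $e^{-\epsilon m}\|b\|\le1/2$ shows that $z_n(b)$ is bounded. For general $g\ge0$, letting $m\to\infty$ then gives $\limsup z_n(g)\le\nu(g)W$. Applying this to $A\varphi-g\wedge A\varphi$ gives $\liminf z_n(g)\ge\nu(g\wedge A\varphi)W$. Let $A\to\infty$. ∎

## 4. Uniform bounds under second moments

Bernstein's inequality states that, for independent $\zeta_i$ with $|\zeta_i|\le M$ and $\sum\mathbb E\zeta_i^2\le v$,
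$$\mathbb P\Big(\Big|\sum_i(\zeta_i-\mathbb E\zeta_i)\Big|>\sqrt{2vz}+Mz\Big)\le2e^{-z}.\tag{4}$$

The next lemma is a finite-depth form of Ossiander's bracketing argument [12]. Write $\operatorname{osc}_AY=\sup_{s,s'\in A}|Y(s)-Y(s')|$.

**Lemma 7.** *Let $Y_1,\dots,Y_N$ be independent random functions on a set $I$, with $|Y_i|\le c$ and $\sup_s\sum_i\mathbb EY_i(s)^2\le v$. Let $k_0<k_1$ and $N\le2^{k_1}$. Let $\mathcal A_k$, $k_0\le k\le k_1$, be successively finer partitions of $I$ such that*
$$|\mathcal A_k|\le e^{2^{k+1}},\qquad \sum_i\mathbb E(\operatorname{osc}_AY_i)^2\le d_k^2\quad(A\in\mathcal A_k).$$
*Then, with probability at least $1-8e^{-2^{k_0}}$,*
$$\sup_s\Big|\sum_i(Y_i(s)-\mathbb EY_i(s))\Big|\le C\Big(2^{k_0/2}\sqrt v+2^{k_0}c+\sum_{k=k_0}^{k_1}2^{k/2}d_k\Big),$$
*where $C$ is an absolute constant.*

*Proof.* We may assume $d_k>0$. Choose a point in each cell. Let $\pi_ks$ be the chosen point of the cell of $\mathcal A_k$ containing $s$, and let $O_{k,i}(s)$ be the oscillation of $Y_i$ on that cell. Put $\alpha_k=2^{-k/2}d_k$. Let $\kappa_i(s)$ be the first $k\in[k_0,k_1)$ with $O_{k,i}(s)>\alpha_k$, or $k_1$ if there is none. Then
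$$Y_i(s)=Y_i(\pi_{k_0}s)+\sum_{k>k_0}\big(Y_i(\pi_ks)-Y_i(\pi_{k-1}s)\big)1_{\{\kappa_i\ge k\}}+\sum_{k\ge k_0}\big(Y_i(s)-Y_i(\pi_ks)\big)1_{\{\kappa_i=k\}}.$$

The $k$th term of the first sum is bounded by $\alpha_{k-1}$. Its second moments, summed over $i$, are at most $d_{k-1}^2$.

The $k$th term of the second sum is bounded in absolute value by $V_{k,i}=O_{k,i}1_{\{\kappa_i=k\}}$. We have $V_{k_0,i}\le2c$, $V_{k,i}\le\alpha_{k-1}$ for $k>k_0$, and $\sum_i\mathbb EV_{k,i}^2\le d_k^2$. Moreover,
$$\sum_i\mathbb EV_{k,i}\le2^{k/2}d_k.$$
For $k<k_1$ this follows from $V_{k,i}\le O_{k,i}^2/\alpha_k$. For $k=k_1$ it follows from Cauchy–Schwarz and $N\le2^{k_1}$. So the centred sum over $i$ of these $k$th terms is at most
$$\Big|\sum_i(V_{k,i}-\mathbb EV_{k,i})\Big|+2\cdot2^{k/2}d_k$$
in absolute value.

The variables $Y_i(\pi_{k_0}s)$, the $k$th terms of the first sum, and $V_{k,i}$ depend on $s$ only through its cell at the relevant level. Thus there are at most $2|\mathcal A_k|$ sums to control at level $k$. Apply (4) to each with $z=3\cdot2^k$. The total failure probability is at most $\sum_{k\ge k_0}4e^{-2^k}\le8e^{-2^{k_0}}$. Adding the resulting bounds proves the claim. ∎

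**Proposition 8.** *(a) Let $(Y(s))_{s\in I}$ be functionals such that $Y^*=\sup_s|Y(s)|$ has $[Y^*]<\infty$. Suppose there are successively finer partitions $\mathcal A_k$ of $I$, with $|\mathcal A_k|\le e^{2^{k+1}}$, such that*
$$\mathbb E_y(\operatorname{osc}_AY)^2\le w_k^2B(y)\quad(A\in\mathcal A_k),\qquad \|B\|<\infty,\qquad \sum_{k\le n}2^{k/2}w_k=o(\ell(n)).$$
*Then*
$$\limsup_n\ \sup_s\frac{|G_n(Y(s))|}{\ell(n)}\le C\sqrt{W\,\nu(\mathbb E_\cdot (Y^*)^2)}.$$

*(b) If $[Y]<\infty$, then, with right-continuous versions of the martingales,*
$$\limsup_n\ \sup_{t\ge n}\frac{|\mathbb E[G_n(Y)\mid\mathcal F_t]|}{\sqrt{\log n}}\le C\sqrt{W\mathcal V(Y)}.$$

*In both parts $C$ is an absolute constant.*

*Proof.* (a) Fix $\eta>0$ and put $c_n=\eta e^{\lambda n/2}/\sqrt{\log n}$. This is the truncation level of de Acosta's proof of the classical LIL [5]. Since $c_{n+1}/c_n\to e^{\lambda/2}>1$, we have $\sum_nc_n1_{\{c_n<y\}}\le C_\eta y$. Lemma 5, applied to $c_nY^*1_{\{Y^*>c_n\}}$, gives
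$$\sum_n\frac{\mathbb ES_n(Y^*1_{\{Y^*>c_n\}})}{e^{\lambda n/2}\sqrt{\log n}}<\infty.\tag{5}$$
Hence $\sup_s|G_n(Y(s)1_{\{Y^*>c_n\}})|=o(\sqrt{\log n})$.

Apply Lemma 7, conditionally on $\mathcal F_n$, to the functions $Y_u(\cdot)1_{\{Y_u^*\le c_n\}}$, with
$$2\log n\le2^{k_0}<4\log n,\quad k_1=Mn,\quad v=\langle\mathbb E_\cdot (Y^*)^2,X_n\rangle,\quad d_k=w_k\langle B,X_n\rangle^{1/2}.$$
The integer $M$ is chosen so that eventually $\langle1,X_n\rangle\le2^{Mn}$. This is possible because $T_n1\le e^{Cn}$.

The failure probabilities are at most $8n^{-2}$. Use Borel–Cantelli, Lemma 6 and $\ell(Mn)=O(\ell(n))$. They show that the truncated part of $\sup_s|G_n(Y(s))|$ is at most
$$C\Big(\sqrt{W\nu(\mathbb E_\cdot (Y^*)^2)}+\eta\Big)\sqrt{\log n}+o(\ell(n)).$$
Let $\eta\to0$.

(b) Subtract from $Y$ its mean given the starting point, and truncate as above with $Y^*=|Y|$. By (5) and Doob's weak $L^1$ inequality, the part above $c_n$ contributes $o(\sqrt{\log n})$.

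Inequality (4) is proved by bounding exponential moments. So, by Doob's inequality, it also holds for the supremum of the martingale closed by the centred sum. Apply it conditionally on $\mathcal F_n$ to the truncated part, with $z=2\log n$. Then use Lemma 6 and let $\eta\to0$. ∎

The next lemma uses the classical Berry–Esseen method; compare [1, 7, 9].

**Lemma 9.** *Let $[Y]<\infty$.*

*(a) $\limsup_nG_n(Y)/\sqrt{2\log n}=\sqrt{W\mathcal V(Y)}$.*

*(b) If $Y$ is $\mathcal F_1$-measurable, there are $\mathcal F_{n+1}$-measurable variables $G_n'$, $n\ge r$, with $\mathbb E[G_n'\mid\mathcal F_n]=0$, such that almost surely*
$$\sum_n|G_n(Y)-G_n'|<\infty,\qquad \mathbb E[(G_n(Y)-G_n')^2\mid\mathcal F_n]\to0,\qquad \sup_n\mathbb E[(G_n')^4\mid\mathcal F_n]<\infty.$$

*Proof.* We may assume $\mathbb E_\cdot Y=0$. Put $\gamma_n=e^{\lambda n/2}$ and $G_n'=G_n(Y1_{\{|Y|\le\gamma_n\}})$. Apply Lemma 5 to
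$$Y_n=\gamma_n|Y|1_{\{|Y|>\gamma_n\}}+\gamma_n^{-1}|Y|^31_{\{|Y|\le\gamma_n\}},\qquad\sum_nY_n\le CY^2.$$
This gives $\sum_n\mathbb E|G_n(Y)-G_n'|<\infty$. It also gives $\sum_n\rho_n<\infty$, where $\rho_n$ is the sum of the conditional third absolute moments of the summands of $G_n'$.

By Lemma 6, for every $A$,
$$\limsup_n\mathbb E[(G_n(Y)-G_n')^2\mid\mathcal F_n]\le W\nu\big(\mathbb E_\cdot[Y^2;|Y|>A]\big).$$
So this upper limit is zero. By Lemma 6 again, $s_n^2:=\mathbb E[(G_n')^2\mid\mathcal F_n]\to W\mathcal V(Y)$. The summands of $G_n'$ are bounded by $2$, so its conditional fourth moment is at most $3s_n^4+4s_n^2$. This proves (b).

On $\{W\mathcal V(Y)=0\}$, part (a) follows from Proposition 8(b). On the complement, the Berry–Esseen theorem shows that the conditional distribution function of $G_n'/s_n$ differs from the standard normal one by at most $C\rho_n/s_n^3$. These errors are summable.

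Choose $m$ so that $Y$ is $\mathcal F_m$-measurable. Along each residue class modulo $m$, the series
$$\sum_n\mathbb P\big(G_n'>cs_n\sqrt{2\log n}\mid\mathcal F_n\big)$$
then converges for $c>1$ and diverges for $c<1$. The events belong to $\mathcal F_{n+m}$. Lévy's conditional Borel–Cantelli lemma, applied along each class, proves (a). ∎

## 5. Proof of Theorem 1: small and large components

Rescaling time reduces part (a) to $\delta=1$. We prove both parts together. Time runs through $\mathbb N+\Theta$, where $\Theta=\{0\}$ in (a) and $\Theta=[0,1)$ in (b). It suffices to treat the upper limit, since $f$ can be replaced by $-f$.

For $k>r$ put
$$D_k(g)=e^{-\lambda k/2}\big(\langle g,X_k\rangle-\langle T_1g,X_{k-1}\rangle\big)=e^{-\lambda/2}G_{k-1}(\langle g,X_1\rangle).$$
Telescoping gives
$$e^{-\lambda n/2}\langle U_ug,X_n\rangle=e^{-\lambda r/2}\langle U_{u+n-r}g,X_r\rangle+\sum_{k=r+1}^nD_k(U_{u+n-k}g).\tag{6}$$

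By (1) and Lemma 3, $\mathbb ED_k(g)^2\le C[g]^2$. For $g\in V_{la}$, the martingale $\langle T_{-k}g,X_k\rangle$ has increments $D_k(U_{-k}g)$, and $U_{-k}g$ decays exponentially. This proves the uniform integrability used to define $H$. In particular, $\mathbb EW=\varphi(x)>0$.

**Lemma 10 (short time increments).** *Let $f$ be $\ell$-regular, $R\ge2r$ and $Y(s)=\langle f,X_{R+s}\rangle$. Write $s_{(j)}=2^{-j}\lfloor2^js\rfloor$. Then*
$$\lim_{j\to\infty}\limsup_n\sup_{0\le s<1}\frac{|G_n(Y(s)-Y(s_{(j)}))|}{\ell(n)}=0.$$

*Proof.* By linearity, we may treat the two parts of a regular function separately. Fix a dyadic interval $I=[s_0,s_0+\delta)$ with $\delta=2^{-j}$. Let $\mathcal A_k$ be its partition by dyadic intervals of length $h_k$. All constants below are uniform in $s_0$.

Suppose $J_f=o(\ell)$. Then $\omega_f(1/2)<\infty$ and $\omega_f(0+)=0$. By Lemma 4, Proposition 8(a) applies to $Y(s)-Y(s_0)$ with $w_k=C\tilde\omega(h_k)$. It bounds the upper limit over $I$ by $C\sqrt W\tilde\omega(\delta)$, which tends to $0$ with $\delta$.

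Suppose $f\in\mathcal D$. Write
$$Y(s)-Y(s_0)=M(s)+\int_{s_0}^s\langle\dot f,X_{R+u}\rangle\,du.$$
By Lemma 3, Proposition 8(a) applies to the integral with $w_k=Ch_k$. Its contribution is at most $C\delta\sqrt W$.

The definition of $\mathcal D$ and the strong Markov property give
$$G_n(M(s))=\mathbb E[G_n(M(s_0+\delta))\mid\mathcal F_{n+R+s}]$$
whenever $n+R+s$ is a stopping time with $s\in[s_0,s_0+\delta]$. Both sides are optional processes. By the optional section theorem, they agree for all such $s$ simultaneously.

By the branching property and $\nu T_t=e^{\lambda t}\nu$,
$$\mathcal V(M(s_0+\delta))=e^{\lambda(R+s_0)}\,\mathcal V\Big(\langle f,X_\delta\rangle-\int_0^\delta\langle\dot f,X_u\rangle du\Big)\le C(Q_\delta(f)+\delta^2)\le C\delta.$$
The last step uses (3) and $[U_\delta f-f]\le C\delta$. By Proposition 8(b), $M$ contributes at most $C\sqrt{\delta W}$. ∎

**Lemma 11 (the remote past).** *Let $f$ be decomposable. If $\Theta=[0,1)$, assume also that $f$ is $\ell$-regular. There is a finite random variable $\Xi$ such that*
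$$e^{-\lambda n/2}|\langle U_uf_{sm},X_n\rangle|\le\Xi\, e^{-au}\ell(n)$$
*for all $n\ge r$ and all $u\in I:=(\mathbb N+\Theta)\cap[r,\infty)$.*

*Proof.* By (1) and decomposability,
$$|U_ug|\le Ce^{-2au}\|g\|\,b\qquad\big(u\ge r,\ g\in\operatorname{span}\{T_sf_{sm}\}\big).$$
Put $g_u=e^{au}U_uf_{sm}$. For $u\ge r$ and $h\le1/2$ we obtain
$$|g_u|\le Ce^{-au}b,\qquad |g_{u+h}-g_u|\le C\big(\|T_hf_{sm}-f_{sm}\|+h\big)b.$$

We apply Proposition 8(a) to the whole family $Y(u)=\langle g_u,X_1\rangle$, $u\in I$, with $B=\mathbb E_\cdot\langle b,X_1\rangle^2$. Let $\mathcal A_k$ consist of $I\cap[2^k,\infty)$ and the intersections with $I$ of the dyadic intervals of length $h_k$ in $[0,2^k)$. Then $|\mathcal A_k|\le2^k2^{2^k}+1\le e^{2^{k+1}}$.

If $\Theta=\{0\}$, the bounded cells are singletons, so we can take $w_k=Ce^{-a2^k}$.

If $\Theta=[0,1)$, then $f_{sm}-f'\in\mathcal D$, where $J_{f'}=o(\ell)$. By Lemma 4 we can take
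$$w_k=C\big(\omega_{f'}(h_k)+\sqrt{h_k}+e^{-a2^k}\big).$$

In both cases $\sup_{u\in I}|D_k(g_u)|=O(\ell(k))$. Thus $|D_k(U_uf_{sm})|\le\Xi'e^{-au}\ell(k)$ for all $k>r$ and $u\in I$, with $\Xi'$ finite. Insert this into (6) and sum the geometric series. ∎

**Proposition 12.** *In the situation of Lemma 11, suppose $f_{cr}=0$. Put $\chi=\lim_t\sqrt{2\log t}/\ell(t)\in\{0,1\}$. Then*
$$\limsup_{t\to\infty,\ t\in\mathbb N+\Theta}Z_t(f)/\ell(t)=\chi\,\sigma(f)\sqrt W.$$

*Proof.* Fix an integer $R\ge2r$. Write $t=n+R+s$ with $s\in\Theta$, and put
$$Y_s=\langle f,X_{R+s}\rangle-\langle T_{s-R}f_{la},X_{2R}\rangle.$$
Since $\mathbb E_\cdot Y_s=T_{R+s}f_{sm}$,
$$Z_t(f)=e^{-\lambda(R+s)/2}G_n(Y_s)+e^{-\lambda n/2}\langle U_{R+s}f_{sm},X_n\rangle-\sum_{k>n+2R}D_k(U_{t-k}f_{la}).\tag{7}$$

By Lemma 11, the second term is at most $\Xi e^{-aR}\ell(n)$ in absolute value.

For the third term, apply Lemma 9(a) to a basis of $V_{la}$. Recall that $U_{-u}f_{la}$ decays exponentially. For some $c>0$, the third term is therefore bounded in absolute value by
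$$\Xi_1\sum_{k>n+2R}e^{-c(k-t)}\sqrt{\log k}\le\Xi_2\,e^{-cR}\sqrt{\log t}.$$
The finite random variables $\Xi,\Xi_1,\Xi_2$ do not depend on $R$.

For the first term, put $\sigma_R^2(s)=e^{-\lambda(R+s)}\mathcal V(Y_s)$. For fixed $s$, Lemma 9(a) shows that this term, divided by $\ell(n)$, has upper limit $\chi\sigma_R(s)\sqrt W$.

If $\Theta=[0,1)$, the conclusion of Lemma 10 also holds for $Y_s$. Indeed, $T_{s-R}f_{la}$ is a combination of finitely many fixed functions with continuous coefficients, and Lemma 9(a) applies to each of these functions. So we can pass from dyadic $s$ to all $s$. In either case, the upper limit over $t\in\mathbb N+\Theta$ of the first term divided by $\ell(t)$ lies between
$$\chi\sqrt W\inf_{s\in\Theta}\sigma_R(s)\quad\text{and}\quad\chi\sqrt W\sup_{s\in\Theta}\sigma_R(s).$$

Finally, $Y_s-\langle f_{sm},X_{R+s}\rangle$ has conditional mean zero given $\mathcal F_{R+s}$. Decomposing the variance accordingly gives
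$$\sigma_R^2(s)=Q_{R+s}(f_{sm})+Q_{R-s}(U_{s-R}f_{la}).$$
Both $[U_uf_{sm}]$ and $[U_{-u}f_{la}]$ decay exponentially. So (3) shows that $\sigma_R^2(s)\to\sigma^2(f)$ uniformly in $s$. Let $R\to\infty$ in (7). ∎

Taking $\ell(t)=\sqrt{2\log t}$ proves Theorem 1 when $f_{cr}=0$.

## 6. Proof of Theorem 1: the critical component

Let $f_{cr}\ne0$ and $\ell=\ell_f$. Proposition 12, applied to $\pm(f-f_{cr})$, gives $Z_t(f-f_{cr})=o(\ell(t))$. We may therefore assume $f=f_{cr}$. As in [9], we use Strassen's law and recurrence of the phases.

**Lemma 13.** *Let $(\zeta_k)$ be martingale differences such that, almost surely,*
$$\sup_k\mathbb E[\zeta_k^4\mid\mathcal F_{k-1}]<\infty,\qquad \frac1n\sum_{k\le n}\mathbb E[\zeta_k^2\mid\mathcal F_{k-1}]\to\Lambda.$$
*Put $\Pi_n=\sum_{k\le n}(n-k)^\tau\zeta_k$, with $0^0=1$. Along any unbounded set of positive integers with bounded gaps,*
$$\limsup\Pi_n/\ell(n)=\sqrt{\Lambda/(2\tau+1)}.$$

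*Proof.* Multiply $\zeta_k$ by the indicator of $\{\mathbb E[\zeta_k^4\mid\mathcal F_{k-1}]\le A\}$. This leaves the whole sequence unchanged with probability tending to one as $A\to\infty$. So we may assume $\sup_k\mathbb E\zeta_k^4<\infty$. The strong law for $L^2$-bounded martingale differences then gives $n^{-1}\sum_{k\le n}\zeta_k^2\to\Lambda$.

By Skorokhod embedding [6, Theorem A.1], we can realize the partial sums $M_n=\sum_{k\le n}\zeta_k$ as $\mathsf B(\rho_n)$, where $\mathsf B$ is a Brownian motion and the $\rho_n$ are nondecreasing times. The variables $\rho_k-\rho_{k-1}-\zeta_k^2$ are martingale differences, and $\mathbb E(\rho_k-\rho_{k-1})^2\le C\mathbb E\zeta_k^4$. Hence $\rho_n/n\to\Lambda$.

Strassen's theorem [14] says that, almost surely, $\mathsf B(t\,\cdot)/\sqrt{2t\log\log t}$ is relatively compact in $C[0,1]$ as $t\to\infty$. Its limit set $\mathcal K$ consists of the absolutely continuous $z$ with $z(0)=0$ and $\int_0^1(z')^2\le1$. By the resulting equicontinuity, the functions
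$$u\mapsto M_{\lfloor nu\rfloor}/\sqrt{2n\log\log n}$$
are relatively compact for uniform convergence, with limit set $\sqrt\Lambda\,\mathcal K$. This includes the case $\Lambda=0$.

If $\tau=0$, then $\Pi_n=M_n$. Otherwise $\Pi_n=n^\tau\int_0^1\tau(1-u)^{\tau-1}M_{\lfloor nu\rfloor}\,du$. In both cases,
$$\limsup_n\frac{\Pi_n}{\ell(n)}=\sqrt\Lambda\,\sup_{z\in\mathcal K}\int_0^1(1-u)^\tau z'(u)\,du=\sqrt{\frac\Lambda{2\tau+1}}.$$

Finally, $\Pi_{n+1}-\Pi_n=o(\ell(n))$. For $\tau=0$ this follows from the fourth moment bound and Borel–Cantelli. For $\tau\ge1$ the difference is $O(n^{\tau-1}\max_{k\le n}|M_k|)$. So restricting to a set with bounded gaps does not change the upper limit. ∎

**Reduction to the leading term.** Write $t=n+2r+s$ with $s\in[0,1)$. Since $f\in\mathcal D$, Lemmas 9(a) and 10 give
$$\sup_{0\le s<1}|G_n(\langle f,X_{2r+s}\rangle)|=O(\sqrt{\log n}).$$
Together with (6), this yields
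$$Z_t(f)=\sum_{k=r+1}^nD_k(U_{t-k}f)+o(\ell(t)).$$

Let $(e_m)$ be a basis of $V_{cr}$, and let $g=\sum_\theta g_\theta$, which is real. The difference $U_{t-k}f-(n-k)^\tau U_{t-k}g$ is a finite sum of terms $c(t)(n-k)^je^{-i\theta k}e_m$, with $j<\tau$ and $c(t)$ bounded.

By Lemma 6, the conditional variances of $D_k(e_m)$ are almost surely bounded. Martingale convergence and Kronecker's lemma therefore give
$$\sum_{k=r+1}^ne^{-i\theta k}D_k(e_m)=O(n^{3/4}).$$
By Abel summation, each term with $j<\tau$ contributes $O(n^{j+3/4})=o(\ell(n))$. Hence
$$Z_t(f)=\Pi_n(U_tg)+o(\ell(t)),\qquad \Pi_n(\psi):=\sum_{k=r+1}^n(n-k)^\tau D_k(U_{-k}\psi).\tag{8}$$

**Fixed phases.** Let $\mathcal O$ be the compact closure of $\{U_tg:t\in\mathbb R\}$. Each $\psi\in\mathcal O$ has the form $\sum_\theta z_\theta g_\theta$ with $|z_\theta|=1$. In particular, the coordinates of $U_{-k}\psi$ in the basis $(e_m)$ are bounded.

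Applying Lemma 6 to the covariance functions of the $\langle e_m,X_1\rangle$ gives
$$\mathbb E[D_k(U_{-k}\psi)^2\mid\mathcal F_{k-1}]=WQ_1(U_{-k}\psi)+o(1).$$
The first two terms in (3) telescope when summed over $k$, so
$$\frac1n\sum_{k=1}^nQ_1(U_{-k}\psi)=\frac1n\int_0^n\nu(\Gamma(U_{-u}\psi))\,du+O(1/n)\longrightarrow\sum_\theta\nu(\Gamma(g_\theta)).$$

Replace each $D_k(e_m)$ by its approximation from Lemma 9(b). This changes $\Pi_n(\psi)$ by $O(n^\tau)$ and the conditional variances by $o(1)$. Lemma 13 now gives, for each $\psi\in\mathcal O$ and along any set with bounded gaps,
$$\limsup\ \pm\Pi_n(\psi)/\ell(n)=\sigma(f)\sqrt W.\tag{9}$$

**Moving phases.** Apply (9) on a countable dense subset of $\mathcal O$. The maps $\Pi_n/\ell(n)$ are linear on the finite-dimensional span of $\mathcal O$, so they are almost surely uniformly Lipschitz there. By compactness,
$$\limsup_n\sup_{\psi\in\mathcal O}\Pi_n(\psi)/\ell(n)\le\sigma(f)\sqrt W.$$
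With (8), this is the upper bound.

For every $\eta>0$, the set $\{n:\max_\theta|e^{i\theta n}-1|<\eta\}$ has bounded gaps, by uniform recurrence of torus rotations. On this set, $U_{n+2r}g$ is within $C\eta$ of $U_{2r}g$. Apply (9) along this set with $\psi=U_{2r}g$, and let $\eta\to0$. This gives the matching lower bound along integer times, and completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Here $\lambda=1$, $\varphi=1$, and $W=\lim e^{-t}\langle1,X_t\rangle>0$ almost surely, because the population size is a Yule process [3, Chapter III]. Also $\Gamma(g)=2|g|^2$ and
$$T_t\cos(m\,\cdot)=e^{(1-m^2/2)t}\cos(m\,\cdot).$$
Thus $\cos$ is critical with $\tau=0$ and $\sigma(\cos)=1$, while frequencies $m\ge2$ belong to the small component.

We take a lacunary series and find times at which all its high frequencies are large together. Put
$$q_k=2^{2^k},\qquad w_k=w(1/q_k),\qquad J(n)=\sum_{k=0}^n2^{k/2}w_k,\qquad a_k=w_{k+4}-w_{k+5}\ge0.$$
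For an integer $k_*\ge0$, define the continuous function
$$F(y)=\sum_{k\ge k_*}a_k\cos(q_k^4y).$$
Then $F=F_{sm}$ and $|U_sF|\le e^{-3s/2}w_{k_*+4}$. Hence $\sigma^2(F)\le2w_{k_*+4}^2$.

**Step 1: the modulus.** Let $1/q_{j+1}<h\le1/q_j$. For $k\le j-4$ we have $q_k^4\le h^{-1/4}$. By the Minkowski and Doob inequalities, uniformly in $y$,
$$(\mathbf E_y\Delta_h^2)^{1/2}\le2\sum_ka_k\min(1,q_k^4\sqrt h)\le2w_4h^{1/4}+2w_{j+1}\le Cw(h).$$
So $\omega_F\le Cw$. Also $\omega_{\cos}(h)\le C\sqrt h\le C'w(h)$.

**Step 2: a lower tail bound.** Let $\vartheta_1,\dots,\vartheta_N$ be independent uniform angles, and let $1\le p\le N$ be an integer. We claim that
$$\mathbb P\Big(\sum_{i\le N}\cos\vartheta_i\ge\tfrac14\sqrt{Np}\Big)\ge16^{-p}.\tag{10}$$
A sum of $j$ such cosines is symmetric, has variance $j/2$, and has fourth moment at most $3(j/2)^2$. By the Paley–Zygmund inequality, it is at least $\sqrt{j/8}$ with probability at least $3/32\ge1/16$. Splitting the $N$ terms into $p$ blocks, each of size at least $N/(2p)$, proves (10).

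**Step 3: finding a good time.** Let $n$ be large, $k_0=k_0(n)=\lceil\log_2(2n)\rceil$ and $N=\langle1,X_n\rangle$. With probability tending to one,
$$2^n\le N\le4^n\le q_{k_0}.$$
Work conditionally on $\mathcal F_n$, on this event. Let $x_1(s),\dots,x_N(s)$ be the independent Brownian motions followed by these particles after time $n$. Lift them to $\mathbb R$ and continue them beyond their branching times. Put
$$\Sigma_k(s)=\sum_{i\le N}\cos(q_k^4x_i(s)),\qquad p_k=\min(N,2^{k-3}).$$

Define stopping times, starting from $s_{k_0}=0$. For $k>k_0$, inspect the times
$$s_{k-1}+jq_k^{-7},\qquad 1\le j\le q_k.$$
Let $s_k$ be the first of them at which $\Sigma_k\ge\frac14\sqrt{Np_k}$. If there is none, let $s_k$ be the last one, and say that level $k$ fails.

Between inspections, each angle $q_k^4x_i$ receives an independent Gaussian increment of variance $q_k$. Its conditional density with respect to the uniform law is therefore at least
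$$1-2\sum_{j\ge1}e^{-j^2q_k/2}\ge1-\frac1{2q_k}.$$
Since $N\le q_k$, the joint density of the $N$ angles is at least $1/2$. By (10), each inspection succeeds with conditional probability at least $\frac12 16^{-p_k}\ge\frac12q_k^{-1/2}$. So level $k$ fails with probability at most $\exp(-\sqrt{q_k}/2)$.

Next we show that later levels do not undo earlier gains. Let $s_\infty=\lim s_k$. For $k\ge k_0$,
$$s_\infty-s_k\le\sum_{j>k}q_j^{-6}\le2q_k^{-12}.$$
By the strong Markov property and Doob's inequality, the variable
$$q_k^4\sum_{i\le N}\sup_{s\le2q_k^{-12}}|x_i(s_k+s)-x_i(s_k)|$$
has mean at most $3Nq_k^{-2}\le3/q_k$. Hence, outside an event of probability at most $\sum_{k\ge k_0}3/q_k$, all these variables are at most $1$. In that case,
$$|\Sigma_k(s_\infty)-\Sigma_k(s_k)|\le1\quad(k>k_0),\qquad |\Sigma_k(s_\infty)-\Sigma_k(0)|\le1\quad(k\le k_0).$$

The probability that any of the particles branches during $[n,n+2q_{k_0}^{-12}]$ is at most $2q_{k_0}^{-11}$.

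For the low frequencies, (2) gives the unconditional bound $\mathbb E\Sigma_k(0)^2\le2e^n$. So $e^{-n/2}\sum_{k\le k_0}a_k|\Sigma_k(0)|$ is bounded in $L^2$.

Combine these facts with $p_k\ge2^{(k\wedge n)-3}$. With probability tending to one as $n\to\infty$,
$$e^{-n/2}\langle F,X_{n+s_\infty}\rangle\ge\frac{\sqrt{e^{-n}N}}{12}\sum_{k>k_0}a_k2^{(k\wedge n)/2}-\ell(n)^{1/2}.\tag{11}$$

**Step 4: the size of the gain.** We have $\sum_{k\ge i}a_k=w_{i+4}$ and $\sum_{0\le i\le m}2^{i/2}\le4\cdot2^{m/2}$. Hence
$$\sum_{k>k_0}a_k2^{(k\wedge n)/2}\ge\frac14\sum_{i=k_0+1}^n2^{i/2}w_{i+4}\ge\frac{J(n)-J(n')}{16},\qquad n':=k_0(n)+4.$$

We claim that
$$\limsup_n\frac{J(n)-J(n')}{\ell(n)}\ge\frac L2.\tag{12}$$
Suppose that $J(n)-J(n')\le A\ell(n)$ for all large $n$. For large $n$ we also have $n'<n$ and $\ell(n')\le\ell(n)/2$. Induction then gives $J(n)\le2A\ell(n)+C$, so $L\le2A$. This proves (12).

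Choose a deterministic subsequence attaining the upper limit in (12). Events whose probabilities tend to one occur infinitely often almost surely. So (11) holds infinitely often along this subsequence. Since $s_\infty\to0$ and $e^{-n}N\to W$,
$$\limsup_{t\to\infty}\frac{Z_t(F)}{\ell(t)}\ge\frac L{384}\sqrt W\quad\text{almost surely}.\tag{13}$$
This bound does not depend on $k_*$.

**Step 5: conclusion.** If $\ell(t)=\sqrt{2\log t}$, take $f=F$ with $k_*$ so large that $\sigma(F)<L/384$. Then (13) is the assertion.

If $\ell(t)=\sqrt{2t\log\log t}$, take $f=F+\eta\cos$ with $0<\eta<L/768$. Then $\ell_f=\ell$ and $\sigma(f)=\eta$. By (13) and Theorem 1 applied to $\cos$,
$$\limsup_{t\to\infty}\frac{Z_t(f)}{\ell(t)}\ge\Big(\frac L{384}-\eta\Big)\sqrt W>\sigma(f)\sqrt W.$$

In both cases the upper limit is infinite when $L=\infty$. ∎
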